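# Fokker-Planck thermalization of two finite quantum subsystems: a derivation at fixed coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Fokker-Planck equation for energy exchange between two finite quantum subsystems from their unitary dynamics. The interaction is a product of two operators that obey the Gaussian eigenstate thermalization ansatz. Neither subsystem is a bath, and no van Hove limit is taken. The equation holds for any initial state chosen independently of the random matrix elements, with an error of the order of the effective Planck constant. The mesoscopic Einstein relation holds to all orders in the coupling. The Kubo formula does not: it is the first term of a convergent series, whose leading correction we calculate for observables of zero mean.

---

Two bodies in contact share their energy irreversibly, although their equation of motion is reversible. If one of them is an infinite reservoir, there is a mature mathematical account of how this happens. Much less has been proved when both are finite and each changes the temperature of the other.

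Tikhonenkov, Vardi, Anglin and Cohen [1] proposed that two weakly coupled chaotic subsystems obey a Fokker-Planck equation (FPE). They postulated diffusion in energy, fixed the drift by Liouville's theorem, and took the diffusion coefficient from the Kubo formula. Their simulations concerned a single driven subsystem. On the classical side, Dolgopyat and Liverani [2] had proved an equation of this form for geodesic flows on negatively curved manifolds, in the limit of vanishing coupling.

The quantum evidence for such equations includes numerics [3] and approximate derivations [4]. Rigorous results treat a two-level system coupled to a random-matrix reservoir [5], or a Wigner perturbation in the van Hove limit [6]. Diffusion at fixed coupling is known for particles coupled to infinite reservoirs [7], and for band matrices with independent entries [8]. A product interaction is different, because its $N_1^2N_2^2$ matrix elements are built from only $N_1^2+N_2^2$ random numbers. A recent perturbative study of randomly coupled subsystems lists this case as a direction for future work [9].

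Here we treat the product interaction at finite size and fixed coupling, through the whole relaxation. To our knowledge this is the first proof of the FPE of [1] for quantum subsystems.

**The setting.–** Time is measured in units of the correlation time, and energy in units of the width of the chaotic window. The effective Planck constant $\hbar$ is then a small number. The Hamiltonian is

$$H=H_1+H_2+\hbar\lambda\,Q_1\otimes Q_2 . \tag{1}$$

We omit the subsystem label when possible. Each subsystem has $N$ levels $\varepsilon_1\le\dots\le\varepsilon_N$ in $[0,1]$. They follow a smooth normalized density $g>0$, in the sense that $\int_0^{\varepsilon_n}g=n/N+O(N^{-1/2})$. Nothing else is assumed about level statistics.

The coupling operators have the eigenstate thermalization form [10]:

$$Q_{nm}=q(\varepsilon_n)\delta_{nm}+\chi(\varepsilon_n)\chi(\varepsilon_m)\,\frac{f(\bar\varepsilon,\omega)}{\sqrt{2\pi\hbar N g(\bar\varepsilon)}}\,G_{nm}. \tag{2}$$

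Here $\bar\varepsilon=(\varepsilon_n+\varepsilon_m)/2$ and $\omega=(\varepsilon_m-\varepsilon_n)/\hbar$. The two matrices $G$ are independent GOE or GUE matrices with unit off-diagonal variance. The functions $q,\chi,f$ are real and smooth, and satisfy the following conditions.

- The cutoff $\chi$ is positive in $(0,1)$ and zero outside.
- For each $\varepsilon\in[0,1]$, the function $f(\varepsilon,\cdot)$ is even and not identically zero.
- It is analytic in a neighborhood of $|\mathrm{Im}\,\omega|\le1$. In that strip, $f$ and its $\varepsilon$-derivatives decay faster than any power of $\omega$, uniformly in $\varepsilon$.

The power spectrum of $Q$ is $\tilde S(\varepsilon,\omega)=\chi^4f^2$, and its correlations decay exponentially. The shorter of the two Heisenberg times is of order

$$t_H=\hbar\min(N_1,N_2).$$

The golden-rule width, of order $\hbar\lambda^2$, is a fixed fraction of the bandwidth $\hbar$. Many levels are therefore mixed, which is the non-adiabatic regime emphasized in [1].

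**FPE for the coupled subsystems.–** Define

$$\mu=g_1(\varepsilon_1)g_2(\varepsilon_2),\qquad \partial=\partial_{\varepsilon_1}-\partial_{\varepsilon_2},\qquad T=\hbar^2t,$$

where from now on $\varepsilon_1,\varepsilon_2$ denote the energies of the two subsystems. The equation to be derived is

$$\frac{\partial\rho}{\partial T}=\partial\left[\mu D\,\partial\left(\frac{\rho}{\mu}\right)\right]. \tag{3}$$

Its initial value is the energy distribution of the initial state. We write $\langle\varphi\rangle_t$ for the exact expectation of $\varphi(H_1,H_2)$ at time $t$. We write $\bar\varphi(\mathcal E)$ for the average of $\varphi$, with weight $\mu$, on the line $\varepsilon_1+\varepsilon_2=\mathcal E$. Constants $C,c>0$ depend only on the profile functions and on the constant in the level condition.

**Theorem.** *There is $\lambda_0>0$, independent of $\hbar,N_1,N_2$, such that for each $0<\lambda\le\lambda_0$ there is a smooth function $D(\varepsilon_1,\varepsilon_2)$ with the following properties.*

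*(a) It is given by a uniformly convergent series $D=\sum_{k\ge2}\lambda^kD_k$, independent of $\hbar$ and $N_i$, with*

$$D_2=\int_0^\infty\frac{d\omega}{2\pi}\,\omega^2\,\tilde S_1(\varepsilon_1,\omega)\tilde S_2(\varepsilon_2,\omega),\qquad |D-\lambda^2D_2|\le C\lambda^3D_2 . \tag{4}$$

*(b) Let $\hbar$ be small and $t_H\ge\hbar^{-12}$. Fix a smooth $\varphi$ and any initial state independent of the matrices $G$. With probability at least $1-Ce^{-c\sqrt{t_H}}$,*

$$\Big|\langle\varphi\rangle_t-\int\rho(T)\,\varphi\Big|\le C\hbar\,e^{CT}\|\varphi\|_{C^4}\qquad\text{for all }0\le t\le t_H^{1/6}. \tag{5}$$

*(c) Suppose in addition that the initial level populations are at most $B/(N_1N_2)$. For every $\delta>0$ there are $T_1$ and $\hbar_1$, depending also on $\delta,B,\varphi,\lambda$, such that for $\hbar<\hbar_1$, with the same probability,*

$$|\langle\varphi\rangle_t-\langle\bar\varphi\rangle_0|\le\delta\qquad\text{for all }T_1\hbar^{-2}\le t\le t_H^{1/6}. \tag{6}$$

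Part (b) describes a single realization of the system. The initial state may be a product of two eigenstates, or it may be coherent and entangled.

Part (c) covers, for example, two canonical states at different temperatures. Such a pair reaches the ergodic distribution and stays there up to a power of the Heisenberg time. The time window contains arbitrarily many relaxation times once $N_i\gg\hbar^{-13}$.

**Fluctuation and dissipation beyond linear response.–** The drift in Eq. (3) is

$$A=\partial D+(\beta_1-\beta_2)D,\qquad \beta_i=g_i'/g_i .$$

This relation of [1] is thus valid to all orders in $\lambda$. The Kubo formula of [1], which is $\hbar^2\lambda^2D_2$ in unscaled time, is only a leading term.

To exhibit the correction, take $q_1=q_2=0$, so that odd orders vanish. At fixed energies define

$$\mathcal C_i(t)=\int\frac{d\omega}{2\pi}\tilde S_i\,e^{-i\omega t},\qquad \Phi_\kappa(x)=\mathcal C_1(x-\kappa)\,\mathcal C_2(x),$$

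$$R(\kappa)=\int\Phi_\kappa(x)\,dx,\qquad J(\kappa)=\iint|x-y|\,\Phi_\kappa(x)\Phi_\kappa(y)\,dx\,dy .$$

Then $D_2=-R''(0)/2$, and

$$D_4=2\int_0^\infty\!\!\int_0^\infty\mathcal C_1(a)\mathcal C_2(b)R''(a+b)\,da\,db-R''(0)\int_0^\infty s\,\Phi_0(s)\,ds+\frac{J''(0)}{4}. \tag{7}$$

For $\mathcal C_1=\mathcal C_2=e^{-t^2/2}$ this gives

$$\frac{D_4}{D_2}=\frac73-\sqrt2-2\sqrt2\arctan\frac1{\sqrt2}\approx-0.82 . \tag{8}$$

Failures of linear response in driven random-matrix models were discussed in [11]. Equation (8) is a controlled instance for two autonomous subsystems.

**Outline of the argument.–** The obstacle is that relaxation requires of order $\hbar^{-2}$ golden-rule transitions, far too many for a direct expansion. The proof has three steps.

1. We pass to the continuum limit of Eq. (2), using the Fock space description of Gaussian band matrices [12].
2. We expand only the most recent interval of time, of length $O(\log\hbar^{-1})$, and keep the earlier evolution unitary. Diagrams that are irreducible in time, a device used in [7], give the FPE. A contour deformation bounds all contractions with the unexpanded past.
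3. We return to finite $N$ by adapting the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [13].

The complete proof is in the supplementary material.

**Discussion.–** Within the ansatz (2), diffusion in energy is a consequence of the Schrödinger equation. Its form is then forced by positivity, reciprocity of transition probabilities, and energy conservation.

The theorem has definite limits. It assumes Eq. (2), and does not derive it for a given deterministic Hamiltonian. It requires exponentially decaying correlations, so it says nothing about the sticky dynamics observed in [1]. It requires small $\lambda$, and so excludes widths that exceed the bandwidth. Finally, the exponents are not optimized. By Weyl's law, the condition $N\gg\hbar^{-13}$ is met with fourteen or more degrees of freedom, but not by a Bose-Hubbard trimer.

---

## Supplementary material

**The continuum model.–** Extend $g,q,f$ and the test functions smoothly to all real energies, with bounded derivatives and with $g$ bounded below. Put

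$$w(x,x',\omega)=\chi(x)\chi(x')f(\bar x,\omega)\sqrt{\frac{g(x')}{2\pi g(\bar x)}},\qquad \bar x=\frac{x+x'}2 .$$

For each subsystem take the space $\mathcal F=\bigoplus_{p\ge0}L^2(\mathbb R^p)$, with vacuum $\Omega$. Let $X$ be multiplication by $\omega_1+\dots+\omega_p$. Given an initial energy $\varepsilon$, define $\hat\varepsilon=\varepsilon+\hbar X$ and

$$(\ell\psi)(\omega_1,\dots,\omega_{p+1})=w(x,x+\hbar\omega_{p+1},\omega_{p+1})\,\psi(\omega_1,\dots,\omega_p),$$

where $x=\varepsilon+\hbar(\omega_1+\dots+\omega_p)$. Set $Q=q(\hat\varepsilon)+\ell+\ell^\dagger$ and $V=Q_1\otimes Q_2$. These operators and their $\varepsilon$-derivatives are bounded uniformly in $\hbar$.

The evolution is generated by $X_1+X_2+\lambda V$. In the interaction picture, $\ell(s)=e^{iXs}\ell e^{-iXs}$, and the basic contraction is

$$\ell^\dagger(s)\,b(\hat\varepsilon)\,\ell(u)=(\eta_{s-u}b)(\hat\varepsilon),\qquad 
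\eta_\tau b(x)=\int d\omega\,e^{-i\omega\tau}w^2(x,x+\hbar\omega,\omega)\,b(x+\hbar\omega). \tag{S1}$$

Let $U(t,u)$ be the propagator of $\lambda V(t)$, and let $\Psi(t)=U(t,0)\,\Omega_1\otimes\Omega_2$. Define

$$Z_t\varphi(\varepsilon_1,\varepsilon_2)=\langle\Psi(t),\varphi(\hat\varepsilon_1,\hat\varepsilon_2)\Psi(t)\rangle .$$

Energies that start in the square $[0,1]^2$ remain there. Estimates on $Z_t$ refer to the supremum over this square.

For the matrices (2) we use the following bound [14, Theorems 1.1 and 3.1]. Let $Y_{nm}=b_{nm}G_{nm}$ with $b$ real symmetric, $\sigma^2=\max_n\sum_mb_{nm}^2$ and $\sigma_*=\max|b_{nm}|$. Then $\mathbb E\|Y\|\le C(\sigma+\sigma_*\sqrt{\log N})$. Gaussian concentration upgrades this to

$$(\mathbb E\|Y\|^p)^{1/p}\le C\big(\sigma+\sigma_*\sqrt{p+\log N}\big). \tag{S2}$$

For Eq. (2), $\sigma\le C$ and $\sigma_*^2\le C/(\hbar N)$.

Fix $t$ and $\hbar$, and let $N_i\to\infty$. In the Dyson series for an averaged diagonal element of $\varphi(H_1,H_2)$ at time $t$, only Wick pairings that are non-crossing in each subsystem survive. Their Riemann sums converge to the nested contractions (S1). By unitarity, the remainder after order $d$ is at most

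$$\|\varphi\|_\infty\,\frac{(2\lambda t)^{d+1}}{(d+1)!}\,\mathbb E\|Q_1\otimes Q_2\|^{d+1}. \tag{S3}$$

Together with (S2), this shows that the limit is $Z_t\varphi$.

We will use four exact properties.

**(P1)** $Z_t$ preserves positivity and $Z_t1=1$. It is therefore a contraction in the supremum norm.

**(P2)** $\int\mu\,\psi Z_t\varphi=\int\mu\,\varphi Z_t\psi$. Indeed, $G\to\bar G$ preserves the ensemble and transposes $e^{-iHt/\hbar}$, so the averaged transition probabilities are symmetric. With (P1), it follows that $Z_t$ also contracts $L^1(\mu)$.

**(P3)** If $F$ depends only on $\varepsilon_1+\varepsilon_2$, then $|Z_tF-F|\le C\hbar\|F'\|_\infty$. Indeed, conservation of $X_1+X_2+\lambda V$ gives $\|(X_1+X_2)\Psi(t)\|\le2\lambda\|V\|$.

**(P4)** $|\partial_tZ_t\varphi|\le C\hbar\|\varphi\|_{C^1}$ and $|\nabla Z_t\varphi|\le C(1+t)\|\varphi\|_{C^1}$. The first follows from $\|[V,\varphi]\|\le C\hbar\|\varphi\|_{C^1}$, and the second from Duhamel's formula.

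**Diagrams in a short window.–** Set $r_0=16\log\hbar^{-1}$ and $t_0=\max(0,t-r_0)$. Then

$$\partial_tZ_t\varphi=\big\langle\Psi(t_0),\,U(t,t_0)^\dagger\,i\lambda[V(t),\varphi]\,U(t,t_0)\,\Psi(t_0)\big\rangle. \tag{S4}$$

Expand the two propagators. Each term is a word of vertices $V(s)$ on either side of $\varphi$, with times increasing toward $\varphi$. A left vertex carries $i\lambda$ and a right vertex carries $-i\lambda$. Now split each $Q$ into $q+\ell+\ell^\dagger$. For $k$ given times there are at most $18^k$ words.

In each subsystem, read $\ell^\dagger$ as an opening bracket and $\ell$ as a closing bracket. Call a matched pair an *arc*, and an unmatched operator a *leg*. Let $\Lambda$ be the sum of the durations of all arcs in a word. In the next two lemmas, numerical prefactors are omitted and $\|\varphi\|_{C^4}\le1$.

**Lemma 1.** *A word with $k$ vertices and no legs is a function of the energies, of the form*

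$$\sum_{j=0}^3\hbar^ja_j\varphi+O(C^k\hbar^4).$$

*Here $a_j$ is a differential operator of order at most $j$, independent of $\hbar$. The $n$th derivatives of its coefficients are bounded by $C_nk^nC^ke^{-\Lambda}$. Any word, with or without legs, has norm at most $C^k(e^{-\Lambda}+\hbar^4)$.*

*Proof.* Contract the arcs from the inside out, using (S1). The result is an integral over one frequency $\omega_a$ for each arc. The integrand is $\prod_ae^{-i\omega_a\tau_a}$, where $\tau_a$ is the signed duration of the arc, times factors $w^2$, $q$ and $\varphi$. Each energy argument equals $\varepsilon_i$ plus $\hbar$ times a sum of frequencies.

Expand the integrand in $\hbar$ to third order. The $j$th derivative has at most $(Ck^2)^j$ terms, so the remainder is $O(C^k\hbar^4)$. At $\hbar=0$, each term factorizes into integrals

$$\int d\omega\,e^{-i\omega\tau_a}\,\omega^m\,(\partial^\alpha w^2)(\varepsilon_i,\varepsilon_i,\omega),$$

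where $\partial^\alpha$ acts on the energy arguments. Shifting the contour by $\pm i$ bounds each of these by $Ce^{-|\tau_a|}$. The same argument applies after differentiation in the energies.

In a general word, factors from different subsystems commute. Contracting all arcs leaves a product of at most $2k$ bounded legs and of functions of the type just estimated. Multiplying their bounds proves the last claim. ∎

**Contractions with the past.–** The next estimate is uniform in the age $t_0$ of the state.

**Lemma 2.** *Let $W$ be a word with $k$ vertices and a leg at time $s\ge t_0$. Then*

$$|\langle\Psi(t_0),W\Psi(t_0)\rangle|\le C^k\big(e^{-(s-t_0)/2}+\hbar^4\big).$$

*Proof.* By taking adjoints and relabeling, assume that $W=W'\ell_1^\dagger(s)W''$ with $\ell_1^\dagger(s)$ unmatched. We have $\|W'\|\le C^k$.

Consider the Dyson series of $\Psi(t_0)$. In every nonzero term, $\ell_1^\dagger(s)$ is matched with exactly one $\ell_1(u)$, where $u<t_0$. The operators of subsystem 1 between these two are matched among themselves. Summing over them gives a vacuum expectation, so that

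$$\ell_1^\dagger(s)W''\Psi(t_0)=-i\lambda\int_0^{t_0}du\;(\eta_{s-u}y_u)(\hat\varepsilon_1)\,Q_2(u)\Psi(u), \tag{S5}$$

$$y_u(x)=\langle\Omega_1|W''U(t_0,u)|\Omega_1\rangle\big|_{\varepsilon_1=x}.$$

Here $y_u(x)$ is an operator on $\mathcal F_2$. Put $\tau=s-u\ge t_0-u$.

We estimate $\eta_\tau y_u$ by the standard device of almost analytic extension. Extend $V$, each factor of $W''$, and the second argument of $w^2$ to complex energy by

$$h(x+iv)=\sum_{j=0}^3\frac{(iv)^j}{j!}h^{(j)}(x).$$

For $|v|\le1$ these extensions are bounded, and $\bar\partial h=O(|v|^3)$. The anti-Hermitian part of $V(x+iv)$ is $O(|v|)$. The propagator generated by the extended $V$ therefore obeys

$$\|U\|\le e^{C\lambda|v|\tau},\qquad \|\bar\partial U\|\le C\tau|v|^3e^{C\lambda|v|\tau}.$$

Take $\omega=\xi-i\zeta$ with $0\le\zeta\le1$, so that $|v|=\hbar\zeta$. Recall that $w^2$ is analytic in its last argument. For small $\lambda$, the integrand of $\eta_\tau y_u$ in (S1) is bounded by

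$$C^k(1+\xi^2)^{-1}e^{-\zeta\tau/2}.$$

Its derivative with respect to $\bar\omega$ obeys the same bound multiplied by $\hbar^4\zeta^3(1+\tau)$. Green's theorem on the strip gives

$$\sup_x\|\eta_\tau y_u(x)\|\le C^k\left[e^{-\tau/2}+\hbar^4(1+\tau)^{-3}\right].$$

Insert this in (S5), use $\|\Psi(u)\|=1$, and integrate over $\tau\ge s-t_0$. ∎

**Obtaining the FPE.–** Take a word in (S4). Go backward in time from its last vertex until reaching a gap between consecutive vertices that no arc spans, or until the vertices are exhausted. The vertices passed form the *last block*. It is a contiguous subword around $\varphi$. If it occupies the interval $[t-r,t]$, its arcs have total duration at least $r$.

There are three cases.

1. *The block has no legs.* It is then a function of the energies, and it places no restriction on the earlier vertices. These can be summed back into $\Psi(t-r)$. Blocks with a single vertex cancel between left and right. Let $K(r)\varphi$ be the sum of all the other such blocks of duration $r$, integrated over their intermediate times.
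2. *The block has a leg, and $r\ge r_0/2$.* Lemma 1 bounds the word by $C^k\hbar^4$.
3. *The block has a leg, and $r<r_0/2$.* If $t_0>0$, this leg lies at least $r_0/2$ after $t_0$, and Lemma 2 gives $C^k\hbar^4$. If $t_0=0$, the expectation vanishes.

The sum over words and times costs a factor

$$\sum_{k\ge1}\frac{(C\lambda)^kr_0^{k-1}}{(k-1)!}=C\lambda e^{C\lambda r_0}.$$

We choose $\lambda_0$ so that $e^{C\lambda r_0}\le\hbar^{-1/2}$. This choice is independent of $\hbar$. It follows that, uniformly in $t\ge0$,

$$\partial_tZ_t\varphi=\int_0^{\min(t,r_0)}Z_{t-r}K(r)\varphi\,dr+O(\hbar^3)\|\varphi\|_{C^4}. \tag{S6}$$

The intermediate times of a block with $k$ vertices have volume $r^{k-2}/(k-2)!$. Lemma 1 thus gives

$$K(r)\varphi=\sum_{j=0}^3\hbar^jK_j(r)\varphi+O(\hbar^4e^{C\lambda r})\|\varphi\|_{C^4}.$$

Each $K_j$ is a differential operator of order at most $j$. Its coefficients and their derivatives are $O(e^{-r/2})$.

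We claim that $K_0=K_1=0$. When $\varphi=1$, moving the last vertex across $\varphi$ changes only the sign of a word. Hence $K(r)1=0$, which means that $K_0=0$ and that $K_1$ is a vector field. At fixed $t$, Eq. (S6) and (P4) give

$$Z_t\varphi=\varphi+\hbar\int_0^t(t-r)K_1(r)\varphi\,dr+O(\hbar^2).$$

By (P2), the integral is a symmetric operator. A symmetric vector field is zero, because transposition reverses its first-order part. Differentiating twice in $t$ yields $K_1=0$.

Now (P4) allows us to replace $Z_{t-r}$ by $Z_t$ in (S6), at a cost $O(\hbar^3)$. With $L=\int_0^\infty K_2(r)\,dr$, we obtain

$$\partial_tZ_t\varphi=\hbar^2Z_tL\varphi+O\big(\hbar^3+\hbar^2e^{-t/2}\big)\|\varphi\|_{C^4}. \tag{S7}$$

It remains to identify $L$. Integrating (S7) for $\varphi$ and for $L\varphi$ gives

$$Z_{T/\hbar^2}\varphi=\varphi+TL\varphi+O(T^2+\hbar),\qquad T\le1 .$$

Let $\hbar\to0$ and then $T\to0$. The properties of $Z_t$ pass to $L$ as follows.

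- By (P1), $L$ is real, $L1=0$, and the matrix $D_{ij}$ of its second-order coefficients is positive semidefinite.
- By (P2), $L=\mu^{-1}\sum_{ij}\partial_i\,\mu D_{ij}\,\partial_j$. The difference of the two sides is a symmetric vector field.
- By (P3), $L$ annihilates functions of the total energy, so $\sum_{ij}D_{ij}=0$.

A positive semidefinite $2\times2$ matrix whose entries sum to zero has $D_{11}=D_{22}=-D_{12}$. Calling this common value $D$, we find

$$L=\mu^{-1}\partial\,\mu D\,\partial ,$$

which is the backward generator of Eq. (3).

**Calculating the diffusion coefficient.–** Since $\int_0^\infty e^{-r}r^{k-2}dr=(k-2)!$, the term of order $k$ in $L$ is bounded by $(C\lambda)^k$. The series converges, together with its derivatives in the energies.

Second derivatives of $\varphi$ arise only when both $\hbar$-derivatives in Lemma 1 act on $\varphi$. All other factors are then evaluated at $\hbar=0$, where $w^2=\tilde S/2\pi$.

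A contribution to $D_{12}$ needs an arc in each subsystem. It therefore contains the factor $(\chi_1\chi_2)^4$, and

$$|D_k|\le C^k(\chi_1\chi_2)^4 .$$

To calculate $D=D_{11}$, assign $\mathcal C_i(\tau_a)$ to each arc of subsystem $i$. Replace this by $\mathcal C_1(\tau_a-\kappa)$ if the arc belongs to subsystem 1 and encloses $\varphi$. Sum the blocks, integrate over relative times, and apply $-\frac12\partial_\kappa^2$ at $\kappa=0$.

With two vertices the sum is $R(\kappa)-R(0)$, which gives the formula for $D_2$. Nonzero analytic functions have isolated zeros, so $D_2/(\chi_1\chi_2)^4$ is positive on the closed square. This proves part (a). It also shows that, for small $\lambda_0$, $\sqrt D$ is smooth, is positive inside the square, and vanishes to infinite order on its boundary.

Consequently $L$ generates a stochastic differential equation with smooth, compactly supported coefficients. The standard moment bounds for derivatives of its flow [15] give

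$$\|e^{TL}\varphi\|_{C^4}\le Ce^{CT}\|\varphi\|_{C^4}.$$

Differentiate $Z_s\,e^{\hbar^2(t-s)L}\varphi$ with respect to $s$, and use (S7). For $0\le t_1\le t$ and $T_1=\hbar^2t_1$, the result is

$$|Z_t\varphi-Z_{t-t_1}e^{T_1L}\varphi|\le C\hbar\,e^{CT_1}\|\varphi\|_{C^4}. \tag{S8}$$

**The fourth-order term.–** Let $q_1=q_2=0$, and number the four vertices in word order. In each subsystem the pairing is $P=(12)(34)$ or $P'=(14)(23)$.

The words $(P,P')$ and $(P',P)$ always form a single block. With zero or four left vertices they do not depend on $\kappa$. With two left vertices, any $\kappa$ is removed by shifting the left times together. The cases of one and three left vertices add up to

$$-2\int_0^\infty\!\!\int_0^\infty\mathcal C_1(a)\mathcal C_2(b)\,[R(a+b+\kappa)+R(a+b-\kappa)]\,da\,db .$$

The words $(P,P)$ and $(P',P')$ consist of two second-order pieces, which must overlap in time. Add to them the crossed word, with pairing $(13)(24)$ in both subsystems. The total is an integral of a product of two factors of the form

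$$\Phi_\kappa(r)+\Phi_\kappa(-r)-2\Phi_0(r)=O(\kappa^2),$$

and so it does not contribute to $D$. We may therefore replace these words by minus the crossed word. Up to a constant, the crossed word equals

$$-2R(\kappa)\int_0^\infty s\,\Phi_0(s)\,ds+\tfrac12J(\kappa).$$

The first term comes from one or three left vertices, and the second from two. Applying $-\frac12\partial_\kappa^2$ gives Eq. (7).

In the Gaussian example, $R=\sqrt\pi\,e^{-\kappa^2/4}$, $J=\sqrt{2\pi}\,e^{-\kappa^2/2}$, and $\int_0^\infty s\,\Phi_0\,ds=\frac12$. Use polar coordinates for the pair $a+b$ and $(a-b)/\sqrt2$. The double integral in Eq. (7) becomes

$$-\frac{\sqrt{2\pi}}4\left(\arctan\frac1{\sqrt2}-\frac{\sqrt2}3\right),$$

and Eq. (8) follows.

**Finite subsystems.–** We now compare the matrices with the continuum model.

**Lemma 3.** *Under the assumptions of part (b), with probability at least $1-Ce^{-c\sqrt{t_H}}$,*

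$$|\langle\varphi\rangle_t-\langle Z_t\varphi\rangle_0|\le Ct_H^{-1/12}\|\varphi\|_{C^1}\qquad\text{for all }0\le t\le t_H^{1/6}.$$

*Proof.* Take $\varphi$ real with $\|\varphi\|_{C^1}\le1$. Let $\mathcal A$ be the ensemble average of the Heisenberg operator $\varphi(H_1,H_2)$ at time $t$.

*Binning.* Set $M=\lceil t_H^{1/4}/\hbar\rceil$ and $\nu=\lfloor N/M\rfloor$, so that $\nu\ge ct_H^{3/4}$. Group the levels according to $(a-1)/M<n/N\le a/M$. Group $a$ has $\nu+\theta_a$ levels, with $\theta_a\in\{0,1\}$. Move all of them to the $a/M$ quantile $x_a$ of $g$, and replace $N$ by $M\nu$ in Eq. (2).

Each level moves by $O(1/M)$. The amplitudes multiplying $G$ in Eq. (2) are bounded by

$$C(\hbar N)^{-1/2}(1+|\omega|)^{-1}.$$

They change by at most $C[(\hbar M)^{-1}+\nu^{-1}]$ times this envelope. By (S2) and Duhamel's formula, $\mathcal A$ changes in norm by at most

$$C(1+t)\big[(\hbar M)^{-1}+\nu^{-1}\big]\le Ct_H^{-1/12}. \tag{S9}$$

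The binned ensemble is invariant under independent orthogonal rotations within each group. By Schur's lemma, the binned $\mathcal A$ is a scalar on each product of two groups, with no elements between different products. Denote one such scalar by $\alpha(\nu_1,\nu_2)$. We now vary $\nu_1,\nu_2$, keeping $M$, $x_a$ and $\theta_a$ fixed.

*Polynomial approximation.* Truncate the Dyson series for $\alpha$ at order $d=\lceil C_0t_H^{1/6}\rceil$, where $C_0$ is a large constant. By (S2) and (S3), the error is at most $e^{-d}$ for all $\nu_1,\nu_2\ge d$.

In either subsystem, a Wick pairing with $j$ pairs carries a factor $\nu^{-j}$. It has at most $j$ free index loops, each contributing a factor $\nu+\theta_a$. The truncated series is therefore a polynomial $\mathcal P(1/\nu_1,1/\nu_2)$ of degree at most $d$ in each variable. By unitarity, $|\mathcal P|\le2$ whenever $\nu_1,\nu_2\ge d$.

Following [13], consider one variable on the interval $[0,z_0]$, with $z_0=1/(4d^2)$. Markov's inequality states that

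$$\max|\mathcal P'|\le\frac{2d^2}{z_0}\max|\mathcal P| .$$

Every point of the interval is within $z_0^2$ of a point $1/\nu$ in it. Hence $\max|\mathcal P|\le2+\frac12\max|\mathcal P|$, and so $\max|\mathcal P'|\le32d^4$. Apply this to each variable in turn:

$$|\alpha(\nu_1,\nu_2)-\alpha(\infty,\infty)|\le\frac{Cd^4}{\min\nu_i}+2e^{-d}\le Ct_H^{-1/12}.$$

The bound (S9) also applies to a sequence of unbinned models with $N_i\to\infty$ and the same $M,t,\hbar$. It follows that $\alpha(\infty,\infty)$ is within $Ct_H^{-1/12}$ of $Z_t\varphi$ at the corresponding pair of quantiles. Using (P4) to return to the original levels, we obtain

$$\|\mathcal A-(Z_t\varphi)(H_1,H_2)\|\le Ct_H^{-1/12}.$$

This is an operator bound, so it controls the ensemble mean for every initial state.

*Fluctuations.* Outside an event of probability $Ce^{-ct_H}$, both $\|Q_i\|$ are at most $C$. On the remaining set, Duhamel's formula shows that $\langle\varphi\rangle_t$ is Lipschitz in the Gaussian variables, with constant

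$$Ct\sigma_*\le Ct_H^{-1/3}.$$

Extend it to a bounded function on the whole space with the same Lipschitz constant. By Gaussian concentration, a deviation of $t_H^{-1/12}$ has probability at most $Ce^{-c\sqrt{t_H}}$.

Finally, $\langle\varphi\rangle_t$ and $Z_t\varphi$ have bounded time derivatives on this set. A union bound over a grid of $O(t_H^{1/4})$ times completes the proof. ∎

Since $t_H^{-1/12}\le\hbar$, Lemma 3 and Eq. (S8) with $t_1=t$ prove part (b).

**Staying in equilibrium.–** The function $\bar\varphi$ is continuous. Given $\delta'>0$, choose a smooth function $F$ of the total energy with $|F-\bar\varphi|\le\delta'$. Put $\psi=\varphi-F$.

On each line of constant total energy, $L$ generates a one-dimensional diffusion that is nondegenerate in the interior. It is recurrent, because $\int d\varepsilon/(\mu D)$ diverges at both ends. Its invariant measure $\mu\,d\varepsilon$ is finite. The ergodic theorem for one-dimensional diffusions therefore gives $e^{TL}\psi\to\bar\varphi-F$ pointwise in the open square. Choose $T_1$ so that

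$$\int\mu\,|e^{T_1L}\psi|\le2\delta' .$$

By (S8) and the contraction property (P2),

$$\int\mu\,|Z_t\psi|\le2\delta'+C\hbar\,e^{CT_1}\|\psi\|_{C^4}\qquad\text{for every }t\ge T_1\hbar^{-2}.$$

The assumption on the initial populations bounds $|\langle Z_t\psi\rangle_0|$ by $B$ times the average of $|Z_t\psi|$ over all levels. By (P4), this average differs from the integral above by $O\big((1+t)\max_iN_i^{-1/2}\big)$. That difference is $O(\hbar)$ for $t\le t_H^{1/6}$.

Property (P3) gives $Z_tF=F+O(\hbar)$. Combining these estimates with Lemma 3,

$$|\langle\varphi\rangle_t-\langle\bar\varphi\rangle_0|\le(1+2B)\delta'+O(\hbar),$$

uniformly for $T_1\hbar^{-2}\le t\le t_H^{1/6}$. Choosing first $\delta'$ and then $\hbar_1$ proves part (c). ∎
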